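\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\hat{\bm z}}
\newcommand{\ttt}{\hat{\bm t}}
\newcommand{\nn}{\hat{\bm n}}

\begin{document}

\title{Spinning Billiards with Provable Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that spin does not eliminate chaos in planar billiards. We prove this for a family of Bunimovich tables, the convex hulls of a disk and a point. There is one such table in which, for \emph{every} moment of inertia $\alpha=I/(mr^2)\in(0,1]$, more than $82\%$ of phase space has a positive Lyapunov exponent, while another set of positive measure is regular. In particular, the Kolmogorov--Sinai entropy is positive throughout the physical range. The mechanism is a global conserved quantity combining orbital angular momentum and spin, which exists whenever all walls lie on, or are tangent to, one inscribed circle. We also find the leading asymptotics of the exponent as the table approaches a disk, and show that every spinning stadium has positive topological entropy.
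\end{abstract}

\maketitle

\section{Introduction}
\noindent
Can one prove that a spinning ball moves chaotically? For a point particle the corresponding question was settled long ago. Dispersing walls~\cite{sinai} and suitably placed focusing arcs~\cite{bunimovich} produce positive Lyapunov exponents, and invariant cones provide a general method of proof~\cite{w85,w86}.

Much less is known for the rough, or no-slip, collisions of Garwin~\cite{garwin} and of Broomhead and Gutkin~\cite{bg}, which exchange energy between translation and rotation. The rigorous literature on planar tables mostly concerns \emph{regular} motion: bounded orbits in a strip~\cite{bg}, linearly stable orbits between dispersing walls~\cite{w94,cfz}, and invariant regions in stadiums and polygons~\cite{cf,cfz}. Cox and Feres~\cite{cf} observed that the usual constructions of chaotic billiards do not readily carry over. The evidence for chaos has been numerical~\cite{cf,acw,lms}. Most extensively, Lund, Murugan and Shock~\cite{lms} found that the stadium and the Sinai billiard keep a positive exponent on most of a mixed phase space for all $\alpha\in[0,1]$. We know of no earlier proof, for any Euclidean planar table and any $\alpha>0$, that the exponent is positive on a set of positive measure.

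In this work we give such a proof, covering the whole physical range of $\alpha$ and most of phase space. The difficulty is that the collision map is three-dimensional, and we remove it by choosing tables with an additional exact integral. We state the results (Section~\ref{sec:results}), derive the integral and an invariant cone (Section~\ref{sec:mechanism}), and extend the cone to all $\alpha\le1$ (Section~\ref{sec:thin}). We then determine the size of the exponent (Section~\ref{sec:size}) and construct a horseshoe in the stadium (Section~\ref{sec:stadium}). No numerical computation is used.

\section{Setup: The spinning drop}

\subsection{Geometries}
\noindent
Tables are the regions available to the center of the ball. We consider two.
\begin{enumerate}
\item \textbf{Drop}: the convex hull of the unit disk and the vertex $\bm x_*=(D,0)$, where $D=1/\cos\eps$ and $0<\eps<\pi/2$. Its boundary consists of a circular \emph{arc} and two flat \emph{sides} of length $\tan\eps$, tangent to the circle at polar angles $\pm\eps$. The missing part of the circle, $\mathcal I=(-\eps,\eps)$, is the \emph{gap}. Without spin this is one of Bunimovich's chaotic tables~\cite{bunimovich}.
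\item \textbf{Stadium}: two unit semicircular caps centered at $(\pm a,0)$, $a>0$, joined by flat walls.
\end{enumerate}

\subsection{Collision law}
\noindent
Let $\nn$ be the inward normal and $\ttt$ the tangent with $\ttt\times\nn=\zz$. Write $v_\parallel=\bm v\cdot\ttt$, $v_\perp=\bm v\cdot\nn$, and let $u$ be the surface velocity of the spin. The collision law of Ref.~\cite{lms} is $v_\perp'=-v_\perp$ together with
\begin{equation}
v_\parallel'=v_\parallel-\frac{2\alpha(v_\parallel+u)}{1+\alpha},\quad
u'=u-\frac{2(v_\parallel+u)}{1+\alpha}.
\label{eq:law}
\end{equation}
For each $\alpha>0$ this is the no-slip law. Put
\[
\gamma=\sqrt\alpha,\quad w=\gamma u,\quad \nu=|\bm v|,\quad \bm V=\bm v+w\zz,
\]
and fix the energy by $|\bm V|=1$. Then Eq.~\eqref{eq:law} reads $\bm V'=R\bm V$, where $R$ is the rotation by $\pi$ about the axis $\ttt-\gamma\zz$~\cite{cfz,pinto}. The map $\bm V\mapsto-\bm V$ reverses time.

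\subsection{State space and Lyapunov exponents}
\noindent
The flow preserves the Liouville probability measure $\mu$, under which $\bm x$ is uniform on the table and $\bm V$ is uniform on the sphere. The collision map preserves $dm=ds\,dv_\parallel\,dw$, where $s$ is arc length~\cite{cf,cfz}. We discard the null set of orbits that hit an endpoint of a side or are not defined for all time.

The collision map is semialgebraic. It is therefore a diffeomorphism off a closed semialgebraic set whose $\delta$-neighborhood has measure $O(\delta)$. By the {\L}ojasiewicz inequality its first two derivatives are bounded by a negative power of the distance to that set, and the same holds for its inverse. Under these conditions the Lyapunov exponents exist almost everywhere, and the entropy is the integral of the sum of the positive ones~\cite{ks}. We write $\lambda$ for the largest exponent per collision. The mean flight time along almost every orbit is finite and positive, so the exponent per unit time is positive exactly when $\lambda$ is.

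\section{Lyapunov exponent and chaotic fraction}
\label{sec:results}
\noindent
Let $L=(\bm x\times\bm v)\cdot\zz$ be the angular momentum about the center of the disk, and define
\begin{equation}
F=\gamma L+w=\sqrt\alpha\,(L+u).
\label{eq:F}
\end{equation}
We show below that $|F|$ is constant along every orbit in the drop. Our first result is an explicit criterion for chaos.

\begin{theorem}\label{thm:explicit}
Let $0<\alpha<1/D$, and let $F_0$ be the positive root of
\begin{equation}
F_0^2+\gamma F_0\tan\eps=1-\alpha D.
\label{eq:F0}
\end{equation}
Then almost every state with $|F|<F_0$ has Lyapunov spectrum $(\lambda,0,-\lambda)$ with $\lambda>0$.
\end{theorem}

For the right-angled drop, $D=\sqrt2$, this covers the solid sphere, the uniform disk and the hollow sphere ($\alpha=2/5,\,1/2,\,2/3$). The second result reaches the thin ring, $\alpha=1$, and a wider band of $F$.

\begin{theorem}\label{thm:thin}
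For each $f\in(0,1)$ there is $\eps_0>0$ such that, for all $\eps<\eps_0$ and all $\alpha\in(0,1]$, almost every state with $|F|\le f$ has Lyapunov spectrum $(\lambda,0,-\lambda)$ with $\lambda>0$.
\end{theorem}

These bands are easy to measure. We have
\begin{equation}
F=\bm V\cdot\bm A(\bm x),\qquad \bm A(\bm x)=\zz+\gamma\,\zz\times\bm x.
\label{eq:A}
\end{equation}
At fixed $\bm x$, therefore, $F$ is uniformly distributed on $[-|\bm A|,|\bm A|]$, where $|\bm A|^2=1+\alpha|\bm x|^2$. Integrating $f/|\bm A|$ over the unit disk and dividing by the area of the drop gives
\begin{equation}
\mu(|F|\le f)\ge\frac{2f}{1+\sqrt{1+\alpha}}\cdot\frac{\pi}{\pi+\tan\eps-\eps}.
\label{eq:fraction}
\end{equation}
The factor $2/(1+\sqrt{1+\alpha})$ exceeds $0.828$ for $\alpha\le1$.

\begin{corollary}
In every drop with $\eps$ small enough, the following hold for all $\alpha\in(0,1]$. The chaotic fraction $\mu(\lambda>0)$ exceeds $0.82$, the Kolmogorov--Sinai entropy is positive, and $\mu(\lambda=0)>0$.
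\end{corollary}

\begin{proof}
For the first two claims take $f=0.995$ in Theorem~\ref{thm:thin}, and use Eq.~\eqref{eq:fraction} and the entropy formula. The invariant set $|F|>\sqrt{1+\alpha}$ has positive measure and lies over $|\bm x|>1$, so its orbits meet only flat walls. Along them $|\delta\bm V|$ and $|\delta F|$ are constant. By Eq.~\eqref{eq:F}, $\delta\bm x\times\bm v$ is then bounded, and so $\lambda=0$.
\end{proof}

This regular set is an instance of the invariant regions near corners found in Ref.~\cite{cfz}. Note also that in \emph{any} drop, Theorem~\ref{thm:explicit} gives a chaotic fraction of at least $F_0/\sqrt{1+\alpha D^2}$, which tends to $1$ as $\alpha\to0$.

\section{Conserved quantity and mechanism}
\label{sec:mechanism}

\subsection{The first integral}
\noindent
Every tangent line to the boundary of the drop touches the unit circle. A boundary point thus has the form $\bm x=\ell\,\ttt-\nn$, with $\ell=0$ on the arc. There $\bm A=\zz+\gamma\ttt+\gamma\ell\nn$ is perpendicular to the axis $\ttt-\gamma\zz$, so
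\begin{equation}
R\bm A=-\bm A,\qquad F'=-F.
\label{eq:flip}
\end{equation}
Since $F$ is constant in flight, $|F|$ is a first integral. Unlike the quantity $v_\parallel-\alpha u$ of Ref.~\cite{lms}, it does not jump when the ball passes from one wall to another. From $L=v_\parallel+\ell v_\perp$ and Eq.~\eqref{eq:law} we also obtain
\begin{equation}
L'=L-\frac{2(\gamma F+\ell v_\perp)}{1+\alpha}.
\label{eq:L}
\end{equation}

For the rest of the analysis of the drop we take $|F|<1$. Then $\nu>0$ and $1-wF>0$. We consider perturbations with $\delta F=0$, for which $\delta u=-\delta L$. At a point of the unit circle with polar angle $s$, such a perturbation is described by the column vector $(\delta u,\delta s)$. We write
\[
S(\sigma)=\begin{pmatrix}1&0\\ \sigma&1\end{pmatrix}.
\]

\subsection{The arc acts by shears}
\noindent
Consider a flight with direction angle $\theta$ whose line meets the disk. The line enters and leaves the disk at the polar angles
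\begin{equation}
s_\mp=\theta-\frac\pi2\mp\varphi,\qquad \cos\varphi=\frac L\nu,\quad 0<\varphi<\pi.
\label{eq:chord}
\end{equation}
Its normal speed at both points is $\zeta=\nu\sin\varphi=(1-L^2-w^2)^{1/2}$. Using $\nu^2=1-w^2$ and $w=F-\gamma L$, we find at fixed $F$
\begin{equation}
\kappa\equiv-\frac{\partial\varphi}{\partial L}=\frac{1-wF}{\nu^2\zeta}\ge1-|F|.
\label{eq:kappa}
\end{equation}
A chord therefore acts on $(\delta u,\delta s)$ by $S(2\kappa)$. A collision with the arc replaces $(L,F)$ by its \emph{partner}
\begin{equation}
(\bar L,\bar F)=\Big(L-\frac{2\gamma F}{1+\alpha},\,-F\Big),
\label{eq:partner}
\end{equation}
and leaves $(\delta u,\delta s)$ and $\zeta$ unchanged. A bar will always denote evaluation at the partner.

The map \eqref{eq:partner} is an involution, so two kinds of chord alternate, as is known for the circular table~\cite{cf}. A pair of chords advances $s$ by
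\begin{equation}
\Omega=2\varphi+2\bar\varphi,\qquad \partial_L\Omega=-2(\kappa+\bar\kappa)<0.
\label{eq:Omega}
\end{equation}

\subsection{The sides act by rotations}
\noindent
An \emph{excursion} is a piece of orbit that starts on the arc, hits the sides one or more times, and ends at its next collision with the arc. Its first and last flights each contain a complete chord of the disk, with one end in the gap.

To follow a perturbation through an excursion, we use the orthonormal frame of $\bm V^\perp$ given by
\[
\bm b=\frac{\bm A-F\bm V}{\rho},\quad \bm c=\bm b\times\bm V,\quad \rho^2=|\bm A|^2-F^2>0.
\]
On a given flight, measure the time $t$ from the point of its line closest to the origin. At $t=0$ the vector $\bm A-F\bm V$ is perpendicular to $\bm V$ and to $\zz\times\bm v$, and its vertical component is $1-wF$. Hence the frame there is
\begin{equation}
\bm b_0=(\zz-w\bm V)/\nu,\qquad \bm c_0=\zz\times\bm v/\nu,
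\label{eq:frame0}
\end{equation}
and at a general time
\[
\bm A-F\bm V=\frac{1-wF}{\nu}\,\bm b_0+\gamma\nu t\,\bm c_0.
\]
The frame thus turns through a \emph{phase} $\psi$ with
\begin{equation}
\tan\psi=\frac{\gamma\nu^2t}{1-wF},\qquad \frac{d\psi}{dt}=\frac{\gamma(1-wF)}{\rho^2}>0.
\label{eq:phase}
\end{equation}
The components $p=\bm Y\cdot\bm b$ and $q=\bm Y\cdot\bm c$ of any constant vector $\bm Y$ obey
\begin{equation}
dp/d\psi=q,\qquad dq/d\psi=-p.
\label{eq:osc}
\end{equation}
Half a chord takes time $\zeta/\nu^2$, so it has phase $d\in(0,\pi/2)$ with
\begin{equation}
\tan d=\frac{\gamma\zeta}{1-wF},\qquad \kappa=\frac{\gamma\cot d}{\nu^2}.
\label{eq:d}
\end{equation}
At a collision, Eq.~\eqref{eq:flip} and $\det R=1$ give
\begin{equation}
\bm b'=-R\bm b,\qquad \bm c'=-R\bm c.
\label{eq:frameflip}
\end{equation}

\begin{lemma}\label{lem:E}
Let an excursion have total phase $\tau$, and let unprimed and primed quantities refer to its first and last flights. Put $\chi=\tau-d-d'$. The excursion acts on $(\delta u,\delta s)$ by the matrix
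\begin{equation}
E=\pm\begin{pmatrix}
\dfrac{\nu'\sin(\chi+d)}{\nu\sin d}&\dfrac{\nu\nu'\sin\chi}{\gamma}\\[10pt]
\dfrac{\gamma\sin\tau}{\nu\nu'\sin d\sin d'}&\dfrac{\nu\sin(\chi+d')}{\nu'\sin d'}
\end{pmatrix},
\label{eq:E}
\end{equation}
and $\det E=1$. If $\tau<\pi$, all four entries are nonzero and have the same sign.
\end{lemma}

\begin{proof}
Take $\bm Y=\delta\bm V$. At a flat wall $\bm Y'=R\bm Y$, so $(p,q)$ changes sign by Eq.~\eqref{eq:frameflip}. The phase between the midpoints of the first and last chords is $\chi>0$. Up to sign, $(p,q)$ therefore evolves by Eq.~\eqref{eq:osc} over an interval of length $\chi$. At a midpoint, Eq.~\eqref{eq:frame0} gives $(p,q)=(\gamma\,\delta u/\nu,\ \nu\,\delta\theta)$. Hence $(\delta u,\delta\theta)$ is multiplied by
\[
M=\pm\begin{pmatrix}
(\nu'/\nu)\cos\chi&\nu\nu'\sin\chi/\gamma\\
-\gamma\sin\chi/(\nu\nu')&(\nu/\nu')\cos\chi
\end{pmatrix}.
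\]
By Eq.~\eqref{eq:chord}, $E=S(\kappa')MS(\kappa)$. Substituting Eq.~\eqref{eq:d} gives Eq.~\eqref{eq:E}. If $\tau<\pi$, every angle appearing there lies in $(0,\pi)$.
\end{proof}

The vertex supplies a solution of Eq.~\eqref{eq:osc} that bounds the phase, however often the ball hits the sides.

\begin{lemma}\label{lem:sturm}
Consider a piece of orbit with no arc collision in its interior, each of whose flights has an endpoint on a side. If
\begin{equation}
1+\alpha\,\bm x\cdot\bm x_*>F^2+\gamma|F|\tan\eps
\label{eq:sturm}
\end{equation}
all along it, then its total phase is less than $\pi$.
\end{lemma}

\begin{proof}
Take $\bm Y=\bm A(\bm x_*)$. The vertex lies on both sides, so $R\bm Y=-\bm Y$ for both. By Eq.~\eqref{eq:frameflip}, $(p,q)$ is continuous at each collision, and it solves Eq.~\eqref{eq:osc} along the whole piece. Moreover,
\[
\rho\,p=1+\alpha\,\bm x\cdot\bm x_*-F\,\bm V\cdot\bm Y.
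\]
Each flight has a point within $\tan\eps$ of $\bm x_*$, so $|\bm V\cdot\bm Y-F|\le\gamma\tan\eps$ by Eq.~\eqref{eq:A}. Thus $p>0$ throughout. A solution of Eq.~\eqref{eq:osc} has a zero of $p$ in every closed interval of length $\pi$.
\end{proof}

\subsection{Exponential growth}
\noindent
Between two successive excursions lies a \emph{run} of arc-to-arc chords, which may be empty. It acts by $S(2\Sigma)$, where $\Sigma\ge0$ is the sum of $\kappa$ over its chords. We give each excursion half of the run before it and half of the run after it:
\begin{equation}
G=S(\Sigma_+)\,E\,S(\Sigma_-).
\label{eq:G}
\end{equation}
The next lemma is Wojtkowski's cone argument~\cite{w85} in this setting.

\begin{lemma}\label{lem:cone}
Let $f^2+\gamma f\tan\eps<1$. Then almost every orbit in the band $|F|\le f$ makes infinitely many excursions in both time directions. If for almost every excursion the entries of $G$ are nonzero and of one sign, the spectrum is $(\lambda,0,-\lambda)$ with $\lambda>0$ almost everywhere in the band.
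\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:Omega}, $\Omega/\pi$ is irrational for almost all $(L,F)$, and a sequence of such chords must reach the gap. On flights between the sides, $\bm x\cdot\bm x_*\ge1$, so Lemma~\ref{lem:sturm} applies. As $d\psi/dt$ is bounded below, the orbit returns to the arc in finite time. With time reversal, this proves the first claim.

Take the entries of $G$ to be positive. For $y_1,y_2>0$, the Cauchy--Schwarz inequality and $\det G=1$ give
\begin{equation}
(Gy)_1(Gy)_2\ge e^{2g}y_1y_2,\quad g=\operatorname{arsinh}\sqrt{G_{12}G_{21}},
\label{eq:g}
\end{equation}
because $e^g=\sqrt{G_{11}G_{22}}+\sqrt{G_{12}G_{21}}$. Nonnegative shears do not decrease $y_1y_2$.

Let $X$ be the set of collision states in the band that begin an excursion. The return map to $X$ preserves $m$. By Eq.~\eqref{eq:g}, its largest exponent is at least the Birkhoff average of $g$. This average is positive almost everywhere since $g>0$. The return time is integrable by Kac's formula, so $\lambda>0$.

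The matrices have determinant one, so the exponents tangent to the level sets are $\pm\lambda$. The remaining exponent is zero because $|\delta F|$ is conserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Throughout the table $\bm x\cdot\bm x_*\ge-D$. For $|F|\le f<F_0$, Eq.~\eqref{eq:F0} then implies Eq.~\eqref{eq:sturm}. By Lemmas~\ref{lem:E} and~\ref{lem:sturm}, the entries of $E$, and hence those of $G$, are nonzero and of one sign. Apply Lemma~\ref{lem:cone} and let $f\uparrow F_0$.
\end{proof}

\section{The full physical range of $\alpha$}
\label{sec:thin}
\noindent
For larger $\alpha$ or $|F|$, the phase $\tau$ can exceed $\pi$ and $E$ can fail to preserve the cone. We now show that for small $\eps$ the neighboring runs always make up the loss.

Fix $f<1$ and take $|F|\le f$, $\alpha\le1$. Given $\eta>0$, call an excursion \emph{steep} if its first or last flight has $\zeta\ge\eta$. All constants in this section depend only on $f$ and $\eta$. We use the compact parameter set
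\[
K=\{(\gamma,L,F):\ 0\le\gamma\le1,\ |F|\le f,\ \zeta\ge\eta/2\},
\]
which includes $\gamma=0$. The collision law and $\varphi$ are smooth in these variables there. On $K$ define
\begin{equation}
k=\frac{2\zeta}{1+\alpha},\qquad H=2k\kappa=\frac{4(1-wF)}{(1+\alpha)(1-w^2)}.
\label{eq:H}
\end{equation}

\subsection{Steep excursions}

\begin{lemma}\label{lem:steep}
For small $\eps$, a steep excursion hits the sides exactly once, and the parameters of both its flights lie in $K$. Let it leave the disk at angle $s$, hit the side tangent at $s_0=\pm\eps$, and re-enter at $s'$. With $\xi=s-s_0$,
\begin{equation}
s'=s+O(\xi^2),\qquad L'=\bar L+k\xi+O(\xi^2).
\label{eq:kick}
\end{equation}
For $\sigma_\pm$ in any fixed bounded set,
\begin{multline}
S(\sigma_+)ES(\sigma_-)\\
=\begin{pmatrix}1-P_-&-k\\ (P_-+P_+-P_-P_+)/k&1-P_+\end{pmatrix}+O(\eps),
\label{eq:P}
\end{multline}
where $P_-=H+k\sigma_-$ and $P_+=\bar H+k\sigma_+$.
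\end{lemma}

\begin{proof}
Suppose that the first flight has $\zeta\ge\eta$. The normals of the gap and of both sides agree to $O(\eps)$. The ball thus meets a side with normal speed $\zeta+O(\eps)$, and afterwards moves away from both sides. It re-enters the disk with $\zeta'=\zeta+O(\eps)$ and next hits the arc. If instead $\zeta'\ge\eta$, reverse time.

The passage from the circle to its tangent line and back is a smooth function of $\xi$ and of the parameters in $K$, and does not otherwise depend on $\eps$. The exit point is at distance $O(\xi^2)$ from the line. Hence $s'=s+O(\xi^2)$, $\ell=\xi+O(\xi^2)$ and $v_\perp=-\zeta+O(\xi)$. Equation~\eqref{eq:L} now gives Eq.~\eqref{eq:kick}.

The remainders are $\xi^2$ times smooth functions, and $|\xi|<2\eps$. Differentiating, and including the two chords, we get
\[
E=S(2\bar\kappa)\begin{pmatrix}1&-k\\0&1\end{pmatrix}S(2\kappa)+O(\eps).
\]
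Multiplying out gives Eq.~\eqref{eq:P}.
\end{proof}

For $P_\pm>0$, all entries of the leading matrix in Eq.~\eqref{eq:P} are negative if
\begin{equation}
1/P_-+1/P_+<1.
\label{eq:crit}
\end{equation}
The following inequalities are where the physical bound $\alpha\le1$ enters.

\begin{lemma}\label{lem:H}
On $K$ we have $H>1$, $\bar H>1$ and $1/H+1/\bar H<3/2$, with uniform margins.
\end{lemma}

\begin{proof}
The symmetry $(L,F)\mapsto(-L,-F)$ lets us take $F\ge0$. Set $y=w$ and $\bar y=-\bar w$. By Eq.~\eqref{eq:partner}, $y+\bar y=2F/(1+\alpha)$, and both numbers lie in $(-1,1)$. Writing $y_+=\max(y,0)$,
\[
\frac1H=\frac{1+\alpha}{4}\,\frac{1-y^2}{1-yF}\le\frac{1+\alpha}{4}(1+y_+)<1.
\]
The same holds for $\bar H$ with $\bar y$ in place of $y$. If $y,\bar y\ge0$, the two bounds add up to $(1+\alpha+F)/2<3/2$. Otherwise $y_++\bar y_+<1$, and their sum is less than $3(1+\alpha)/4\le3/2$. The margins are uniform because $K$ is compact.
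\end{proof}

\subsection{Empty runs}
\noindent
An empty run contributes no shear. We show that it forces a long run on the other side of the excursion.

\begin{lemma}\label{lem:empty}
Fix an integer $n$. For $\eps$ small enough, if one run adjacent to a steep excursion is empty, then the other has at least $n$ chords.
\end{lemma}

\begin{proof}
By time reversal we may assume that the preceding run is empty. The last chord of the previous excursion then starts at $s-\Omega$, so $s-\Omega\in\mathcal I$ modulo $2\pi$. Likewise, the following run is empty exactly when $s'+\Omega'\in\mathcal I$, where $\Omega'$ belongs to the last flight.

Equations~\eqref{eq:Omega} and~\eqref{eq:kick} give $\Omega'=\Omega-(H+\bar H)\xi+O(\xi^2)$. Therefore
\[
(s-\Omega)+(s'+\Omega')=2s_0-(H+\bar H-2)\,\xi+O(\xi^2).
\]
Here $\xi$ and $s_0$ have opposite signs, and $H+\bar H-2$ is bounded below by a positive constant. For small $\eps$ the right side is $O(\eps)$ and has modulus greater than $2\eps$. It is thus not a sum of two points of $\mathcal I$ modulo $2\pi$. Hence $s'+\Omega'\notin\mathcal I$.

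Since $s$ and $s-\Omega$ both lie in $\mathcal I$, we have $\Omega'\equiv\omega$ modulo $2\pi$ with $\omega=O(\eps)$. Until they reach the gap, the later chord endpoints are $s'+j\omega$ and $s'+2\varphi'+j\omega$. The first sequence starts in $\mathcal I$, leaves it at $j=1$, and moves monotonically in steps of size $O(\eps)$. So it stays outside $\mathcal I$ for $1\le j\le n$. The second stays outside for $0\le j\le n$, because $2\varphi'$ is bounded away from $0$ and $2\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}
\noindent
Take $\eps<\pi/6$ with $f^2+\tan\eps<1$. Then $|L|\le2\nu$, and
\[
f\ge|w|-|L|\ge1-3\nu.
\]
Choose $\eta=(1-f)/6$, so that $\eta\le\nu/2$ on every flight. By Lemma~\ref{lem:cone}, it suffices to show that the entries of $G$ are nonzero and of one sign. This property survives multiplication by nonnegative shears. It is therefore enough to prove it for $S(\sigma_+)ES(\sigma_-)$ with some $0\le\sigma_\pm\le\Sigma_\pm$. There are three cases.

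\emph{The excursion is not steep.} Its first and last chords have length $2\zeta/\nu<1$, and each has one end in the gap. All its collision points then have polar angle less than $\eps+\pi/3<\pi/2$ in modulus, so $\bm x\cdot\bm x_*>0$ along it. Lemmas~\ref{lem:sturm} and~\ref{lem:E} give the claim with $\sigma_\pm=0$.

\emph{The excursion is steep and neither run is empty.} The chord just before the excursion is the partner of its first flight, and the chord just after is the partner of its last. Using only these chords, we may take $\sigma_-=\bar\kappa$ and $\sigma_+=\kappa+O(\eps)$. Up to $O(\eps)$, this gives $P_-=H+\bar H/2$ and $P_+=\bar H+H/2$. By convexity of $1/x$ and Lemma~\ref{lem:H},
\[
\frac1{H+\bar H/2}+\frac1{\bar H+H/2}\le\frac23\Big(\frac1H+\frac1{\bar H}\Big)<1.
\]
So Eq.~\eqref{eq:crit} holds with a uniform margin, and all entries in Eq.~\eqref{eq:P} are negative for small $\eps$.

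\emph{The excursion is steep and one run is empty.} Say it is the preceding run; the other case is symmetric. Take $\sigma_-=0$, so that $P_-=H$ exceeds $1$ uniformly. Since $k\ge\eta/2$, there is a constant $\sigma_+$ for which Eq.~\eqref{eq:crit} holds uniformly on $K$. Lemma~\ref{lem:empty} with $n\ge\sigma_+/(1-f)$, together with Eq.~\eqref{eq:kappa}, gives $\Sigma_+\ge\sigma_+$. Again all entries are negative for small $\eps$.

Each smallness condition on $\eps$ depends only on $f$. \qed

\section{Dependence on drop geometry}
\label{sec:size}
\noindent
The same estimates determine how the exponent vanishes as the drop approaches the integrable disk.

\begin{theorem}\label{thm:size}
Fix $\alpha\in(0,1]$ and $f\in(0,1)$. As $\eps\to0$, the $m$-average of $\lambda$ over the band $|F|\le f$ is
\begin{equation}
\langle\lambda\rangle=(1+o(1))\,\frac\eps\pi\ln\frac1\eps.
\end{equation}
\end{theorem}

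\begin{proof}
On the circle $dm=ds\,dL\,dF$. Parametrize $X$ by $(L,F)$ and the exit angle $s\in\mathcal I$. Only chords with both ends in the gap are excluded, and these have $\zeta=O(\eps)$. So $X$ makes up a fraction $(1+o(1))\eps/\pi$ of the band. The integral of $\lambda$ over the band equals the integral over $X$ of the exponent $\Lambda$ of the return map. We must show that $\Lambda$ has mean $(1+o(1))\ln(1/\eps)$ on $X$.

\emph{Upper bound.} Let $N$ be the number of collisions in one return. By Eqs.~\eqref{eq:kappa}, \eqref{eq:d} and~\eqref{eq:E},
\[
\|S(2\Sigma_+)E\|\le CN/(\zeta\zeta'^2).
\]
The mean of $\ln(1/\zeta)$ on $X$ is $O(1)$. So is that of $\ln(1/\zeta')$, since $\zeta'$ is the value of $\zeta$ at the next return. By Jensen's inequality and Kac's formula, the mean of $\ln N$ is at most $\ln(1/\eps)+O(1)$. Subadditivity gives the upper bound.

\emph{Lower bound.} Fix $\eta>0$ and $r\in(0,1)$, and put $n=\lceil\eps^{-r}\rceil$. At fixed $s$ and $F$, the condition $\zeta\ge\eta$ defines an interval of $L$. If the preceding run has exactly $j$ chords, then $s$ minus a sum of $j+2$ alternating angles $2\varphi,2\bar\varphi$ lies in $\mathcal I$ modulo $2\pi$. By Eq.~\eqref{eq:kappa} this expression is monotone in $L$, with derivative between two positive constant multiples of $j+2$. The corresponding set of $L$ therefore has length $O(\eps)$, uniformly in $j$. Time reversal gives the same bound on the proportion of excursions whose following run has $j$ chords.

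Thus, apart from a fraction $O(n\eps)=o(1)$ of $X$, every excursion with $\zeta\ge\eta$ has $\Sigma_\pm\ge(1-f)n$. For these excursions $E$ is bounded and $|E_{12}|$ is bounded below, by Lemma~\ref{lem:steep}. Hence $G_{12}G_{21}\ge n^2/C$ and $g\ge r\ln(1/\eps)-O(1)$. For all other excursions $g>0$, by the proof of Theorem~\ref{thm:thin}. The mean of $\Lambda$ is at least that of $g$. Let $\eps\to0$, and then $\eta\to0$ and $r\to1$.
\end{proof}

\section{Chaos in the stadium}
\label{sec:stadium}
\noindent
The caps of the stadium have different centers, so $|F|$ is no longer conserved. However, an even number of collisions in one cap restores the spin exactly, and this is enough for a weaker form of chaos.

\begin{theorem}\label{thm:stadium}
For every $a>0$ and $\alpha\in(0,1]$, the collision map of the stadium has a compact invariant set of positive topological entropy, on which every orbit has a positive Lyapunov exponent.
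\end{theorem}

\begin{proof}
We construct orbits that circulate counterclockwise and cross from cap to cap without touching the flat walls. Fix a large integer $N$ and any sequence $n_j\in\{N,N+1\}$, $j\in\mathbb Z$. The $j$th visit to a cap will have $2n_j$ collisions. By Eq.~\eqref{eq:partner}, all crossings then have the same spin, which we choose to be $u=-\nu=-(1+\alpha)^{-1/2}$. For this spin, Eq.~\eqref{eq:law} gives
\[
\cot\bar\varphi=\frac{(1-\alpha)\cos\varphi+2\alpha}{(1+\alpha)\sin\varphi}.
\]
So $\Omega(\varphi)=4\varphi+O(\varphi^3)$ is analytic and invertible near $0$.

Let $\varphi_j$ be the chord angle, relative to the $j$th cap, of the crossings that enter and leave it. Let $j\pi+\theta_j$ be the direction of the crossing that leaves it. The change of center and the total turning in a cap give
\begin{align}
\cos\varphi_j-\cos\varphi_{j+1}&=2a\sin\theta_j,\label{eq:st1}\\
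\pi+\theta_j-\theta_{j-1}&=n_j\Omega(\varphi_j).\label{eq:st2}
\end{align}
For sequences with $1/(2N)\le\varphi_j\le1/N$, Eq.~\eqref{eq:st1} defines $\theta_j=O(N^{-2})$, with partial derivatives $O(N^{-1})$. The map
\[
\varphi_j\mapsto\Omega^{-1}\Big(\frac{\pi+\theta_j-\theta_{j-1}}{n_j}\Big)=\frac{\pi}{4N}+O(N^{-2})
\]
preserves this set of sequences and has Lipschitz constant $O(N^{-2})$ in the supremum norm. It therefore has a unique fixed point, as in the anti-integrable limit of Aubry and Abramovici~\cite{aa}.

For large $N$, $|\theta_j|<\frac12\min(\varphi_j,\varphi_{j+1})$. By Eq.~\eqref{eq:chord}, the first and last collisions of each visit lie strictly inside the cap, and the others lie between them. The stadium is convex, so the fixed point is a genuine orbit, and it stays away from the singularities.

The contraction couples only neighboring indices, so the orbit depends continuously on $(n_j)$ in the product topology. Different sequences give different itineraries. Modulo the central symmetry, the crossing-to-crossing map thus contains a full two-shift. The return time is bounded, so the topological entropy is positive.

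Finally, linearize at fixed spin and put $y_j=\sin\varphi_j\,\delta\varphi_j$. Then
\begin{align*}
\delta\theta_j&=\delta\theta_{j-1}+\frac{n_j}{\sin\varphi_j}\frac{d\Omega}{d\varphi}(\varphi_j)\,y_j,\\
y_{j+1}&=y_j+2a\cos\theta_j\,\delta\theta_j.
\end{align*}
Both coefficients are bounded below by positive constants, so positive vectors grow exponentially.
\end{proof}

\section{Discussion and conclusions}
\noindent
Our main conclusions are the following.
\begin{enumerate}
\item \textbf{Chaos survives at every physical $\alpha$.} A single convex table has a positive exponent on more than $82\%$ of its phase space for all $\alpha\in(0,1]$, together with a regular set of positive measure. This establishes, in the drop, the coexistence observed numerically in Ref.~\cite{lms}.

\item \textbf{An exact mechanism.} The integral $|L+u|$ reduces the dynamics to two dimensions, where the arc acts by shears and the sides by rotations. On the level $F=0$, the map $\bm x\mapsto\bm A/|\bm A|$ turns the motion into an ordinary spherical billiard, for which cone criteria were developed by Gutkin, Smilansky and Gutkin~\cite{gsg}. That level has measure zero; the phase $\psi$ extends its optics to all $|F|<1$.

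\item \textbf{Strong suppression is not universal.} In a nearly circular drop, the mean exponent per collision on the band $|F|\le f$ is independent of $\alpha$ at leading order.
\end{enumerate}

Several questions remain open: (i) whether the stadium and the Sinai billiard are chaotic on a set of positive measure, since Theorem~\ref{thm:stadium} gives only a null set in the stadium and we prove nothing for the Sinai table; (ii) the dynamics of the drop for $1\le|F|\le\sqrt{1+\alpha}$, where the phase need not be monotone; (iii) whether the chaotic level sets are ergodic; and (iv) an explicit value of $\eps_0$, which we obtained by compactness.

\end{document}
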